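# A Hurwitz criterion via Markov parameters for all matrix polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan and Dyachenko characterized Hurwitz stability of a monic $p\times p$ matrix polynomial by block Hankel matrices, assuming that its Markov parameters are Hermitian. We give a Hankel criterion with no symmetry assumption. Every monic polynomial has explicit Hermitian Markov parameters of size $p^2\times p^2$. The signature of their Hankel matrix is the number of zeros in the left half-plane minus the number in the right half-plane. This follows from a signature formula valid for every matrix polynomial, including nonmonic, singular and rectangular ones. We also prove that the block size $p^2$ is optimal among polynomial parameters with the natural weights.

## 1. Known results

Let
$$F(z)=A_0z^n+A_1z^{n-1}+\dots+A_n,\qquad A_j\in\mathbb C^{p\times q},\quad n\ge1.$$
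The *zeros* of $F$ are the roots of the product of its nonzero invariant factors, counted with multiplicity. If $F$ is *regular*, meaning $p=q$ and $\det F\not\equiv0$, they are the roots of $\det F$.

Let $\gamma_-,\gamma_0,\gamma_+$ count the zeros with negative, zero and positive real part. We call $F$ *stable* if $\gamma_0=\gamma_+=0$. For a Hermitian matrix, possibly singular, $\operatorname{sig}$ is the number of positive eigenvalues minus the number of negative ones. Its *inertia* lists the numbers of positive, negative and zero eigenvalues.

Throughout, put
$$L(t)=i^{-n}F(it)=\sum_{j=0}^nL_jt^j,\qquad L^\vee(t)=\sum_{j=0}^nL_j^*t^j .$$
Zeros of $F$ in the left half-plane correspond to zeros of $L$ in the upper half-plane.

Suppose $F$ is monic. Write $L=P-iQ$, where $P$ consists of the terms of $L$ whose degree has the parity of $n$. Expand
$$Q(t)P(t)^{-1}=\sum_{k\ge0}s_kt^{-2k-1}=\sum_{k\ge0}\sigma_kt^{-k-1},\qquad S=[\sigma_{j+k}]_{j,k=0}^{n-1}. \tag{1}$$
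The $s_k$ are the right Markov parameters of [ZD], of the second type when $n$ is odd. After a permutation, $S$ is the direct sum of the Hankel matrices $[s_{j+k}]$ and $[s_{j+k+1}]$ used there. Their main theorem extends the scalar criterion of [G, Ch. XV].

> **Theorem** [ZD, Theorem 4.4]. If $F$ is monic and the $s_k$ are Hermitian, then $F$ is stable if and only if $S\succ0$, that is, $\operatorname{sig}S=np$.

Since $s_0=A_1$, the hypothesis holds only on a set of measure zero among complex monic polynomials. Counterexamples in [ZD, §2] led the authors to write that an extension to all complex or real matrix polynomials "seems to be impossible".

Later work retains the hypothesis. Zhan, Ban and Hu [ZBH] treat quasi-stability. Ni, Hu and Zhan [NHZ] obtain the most general Hankel criterion I know, for column reduced polynomials with Hermitian Markov parameters. Choque-Rivero [C1, C2] studies the class defined by positive definite Stieltjes continued fractions, and [C1] gives a sufficient condition for stability outside it.

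There are also tests without symmetry assumptions, which pass through an auxiliary object.

- One can compute $\det F$ and apply a scalar test.
- Anderson and Bitmead [AB] first solve a polynomial matrix equation.
- Lerer and Tismenetsky [LT] require a second polynomial $K$ with $K^\vee K=L^\vee L$. Their zero count contains the zeros of a common divisor as a correction term. See also [HJ] for Bezoutian methods.
- For the unit disc, Dym and Young [DY] invert a Gram matrix, under a nonsingularity condition.

## 2. New results

Let $\tau:\mathbb C^p\otimes\mathbb C^q\to\mathbb C^q\otimes\mathbb C^p$ be the flip $x\otimes y\mapsto y\otimes x$. Define $B(F)=[B_{jk}]_{j,k=0}^{n-1}$ by
$$\sum_{j,k=0}^{n-1}B_{jk}s^jt^k=\tau\,\frac{L(s)\otimes L^\vee(t)-L(t)\otimes L^\vee(s)}{2i(s-t)}. \tag{2}$$
This matrix has order $npq$. Its entries are quadratic in the entries of the $A_j$ and their conjugates.

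**Theorem 1.** For every $p\times q$ matrix polynomial $F$ of degree at most $n$, the matrix $B(F)$ is Hermitian and
$$\operatorname{sig}B(F)=\gamma_-(F)-\gamma_+(F).$$

There is no symmetry, regularity or coprimeness assumption, and imaginary zeros are allowed.

For monic $F$, put $a(t)=L(t)\otimes I_p$ and $b(t)=I_p\otimes L^\vee(t)$. Define the *tensor Markov parameters* $h_k$ by
$$i\tau\,\bigl(a(t)-b(t)\bigr)\bigl(a(t)+b(t)\bigr)^{-1}=\sum_{k\ge0}h_kt^{-k-1},\qquad H(F)=[h_{j+k}]_{j,k=0}^{n-1}. \tag{3}$$
For example, $h_0=\frac12\tau(A_1\otimes I+I\otimes A_1^*)$. For real scalar polynomials, $H(F)=S$.

**Theorem 2.** Let $F$ be any monic $p\times p$ polynomial of degree $n$. All the $h_k$ are Hermitian, and $\operatorname{sig}H(F)=\gamma_-(F)-\gamma_+(F)$. In particular,
$$F\text{ is stable}\iff\operatorname{sig}H(F)=np .$$
The matrix $H(F)$ is congruent to $B(F)$. It is singular if and only if $F$ has zeros $z,w$, possibly equal, with $z+\bar w=0$.

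**Corollary 3.**

1. A regular $F$ is stable if and only if $\det A_n\ne0$ and $\operatorname{sig}H(\widehat F)=\deg\det F$, where $\widehat F(z)=z^nA_n^{-1}F(1/z)$.
2. For arbitrary $F$ and real $c$, let $\varphi(c)=\operatorname{sig}B(F(\cdot+c))$. Then
$$2\gamma_-=\varphi(+\infty)+\varphi(0-),\qquad 2\gamma_+=\varphi(+\infty)-\varphi(0+),\qquad 2\gamma_0=\varphi(0+)-\varphi(0-).$$

For $p\ge2$, the new matrices are larger than $S$, and they are indefinite when $F$ is stable. The next theorem shows that the increase in size is forced.

An *inertia test* on a class of polynomials is a Hermitian matrix $M(F)$ with two properties. Its entries are polynomials in the entries of the $A_j$ and their conjugates. Its inertia determines whether $F$ is stable, for all $F$ in the class with $\det A_0\ne0$.

Give the entries of $A_j$ and $\bar A_j$ *weight* $j$. Rescaling $t$ in (1) and (3) shows that the entries of $\sigma_k$ and $h_k$ are weighted homogeneous polynomials of weight $k+1$. A test has *Markov type with block size $r$* if $M=[M_{jk}]_{j,k=0}^{n-1}$, where $M_{jk}$ is $r\times r$ with entries of weight at most $j+k+1$. Hankel structure is not required.

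**Theorem 4.** Consider $p\times p$ polynomials.

- **(a)** A test of Markov type on all complex monic polynomials of degree $n$ has $r\ge p^2$.
- **(b)** For $n\ge2$, a test of Markov type on all real monic polynomials of degree $n$ has $r\ge p(np+1)/(2n)>p^2/2$.
- **(c)** A test of order $N$, with entries of degree at most $d$, on all complex polynomials of degree at most $n$ has $Nd\ge2np^2$.

The matrix $H(F)$ attains (a), and $B(F)$ attains (c). For $n,p\ge2$, no weight-preserving polynomial modification of the $p\times p$ parameters, such as $(s_k+s_k^*)/2$, gives an inertia test, even for real coefficients.

To my knowledge, Theorems 1, 2 and 4 are new. The following ingredients are not. Kronecker product Bezoutians were studied by Barnett and Lancaster [BL]. The Bezoutian–Hankel congruence is due to Anderson and Jury [AJ]. The scalar case of Theorem 1 is Hermite's theorem. Its real monic linear case amounts to the signature of $X\mapsto\operatorname{tr}(AX^2)$, a scaled trace form studied by Lewis [Le]. The new point is that the flip turns the tensor Bezoutian into a Hermitian form that counts zeros exactly in every case.

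Section 6 shows how the theorem of [ZD] and its matrix $S$ are recovered from $B(F)$.

## 3. Proof of Theorem 1

Write $\operatorname{ind}L$ for the number of zeros of $L$ in the open upper half-plane minus the number in the open lower half-plane. Thus $\operatorname{ind}L=\gamma_-(F)-\gamma_+(F)$. A bar denotes entrywise conjugation.

### 3.1. A trace form

Identify $x\otimes y\in\mathbb C^q\otimes\mathbb C^p$ with $xy^T\in\mathbb C^{q\times p}$, so that $\langle X,Y\rangle=\operatorname{tr}(Y^*X)$. For $U,V\in\mathbb C^{p\times q}$, the operator $\tau(U\otimes V^*)$ sends $X$ to $V^*X^TU^T$. Hence
$$\langle\tau(U\otimes V^*)X,Y\rangle=\operatorname{tr}(UX\bar V\bar Y).$$
The conjugate of this number is $\operatorname{tr}(VY\bar U\bar X)$. So the adjoint of $\tau(U\otimes V^*)$ is $\tau(V\otimes U^*)$.

For $m<j$,
$$\frac{s^jt^m-s^mt^j}{s-t}=\sum_{k=m}^{j-1}s^kt^{j+m-k-1}.$$
Therefore each block of $B(F)$ is a sum of Hermitian matrices $\frac1{2i}\tau(L_j\otimes L_m^*-L_m\otimes L_j^*)$. Also $B_{jk}=B_{kj}$, because (2) is symmetric in $s,t$. Thus $B(F)$ is Hermitian.

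On tuples $X=(X_0,\dots,X_{n-1})$ of $q\times p$ matrices, $B(F)$ represents the form
$$\beta_L(X,Y)=\frac1{2i}\sum_{0\le m\le k<j\le n}\operatorname{tr}\Bigl[\bigl(L_jX_{j+m-k-1}\bar L_m-L_mX_{j+m-k-1}\bar L_j\bigr)\bar Y_k\Bigr]. \tag{4}$$
For a pencil $L=tE+D$, with $n=1$, this reads
$$\beta_L(X,Y)=\frac1{2i}\operatorname{tr}\bigl[(EX\bar D-DX\bar E)\bar Y\bigr],\qquad \beta_L(X,X)=\operatorname{Im}\operatorname{tr}(EX\bar D\bar X). \tag{5}$$

We will repeatedly use the fact that a Hermitian form congruent to its negative has signature zero.

### 3.2. Pencils

**Lemma 5.** Every pencil $L=tE+D$ satisfies $\operatorname{sig}\beta_L=\operatorname{ind}L$.

*Proof.* For invertible constant matrices $U,V$, formula (5) gives
$$\beta_{ULV}(X,X)=\beta_L(VX\bar U,VX\bar U).$$
So the signature is invariant under strict equivalence.

Next let $E=E_1\oplus E_2$ and $D=D_1\oplus D_2$, and partition $X$ accordingly. Then
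$$\beta_L(X,X)=\sum_{j,k=1}^2\operatorname{Im}\operatorname{tr}(E_jX_{jk}\bar D_k\bar X_{kj}).$$
This is the orthogonal sum of the forms of the two summands and a form in $(X_{12},X_{21})$. The last form changes sign under $X_{12}\mapsto-X_{12}$. So the signature is additive under direct sums.

The index has the same two properties. By Kronecker's canonical form [G, Ch. XII], it suffices to treat the blocks
$$(t-\lambda)I_m+J,\qquad tJ+I_m,\qquad t[I_k\ \ 0]+[0\ \ I_k],\qquad \bigl(t[I_k\ \ 0]+[0\ \ I_k]\bigr)^T.$$
Here $J$ is the nilpotent Jordan block of order $m$, and the third block is $k\times(k+1)$ with $k\ge0$.

The last three types have no zeros. Each such block $tE+D$ is strictly equivalent to $-tE+D$, by diagonal matrices with alternating signs. By (5), its form is congruent to its negative and has signature zero.

For the first type,
$$\beta_L(X,X)=(\operatorname{Im}\lambda)\operatorname{tr}(X\bar X)+\operatorname{Im}\operatorname{tr}(XJ\bar X).$$
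Since $J$ is similar to $\varepsilon J$ for every real $\varepsilon\ne0$, we may multiply the second term by $\varepsilon$ without changing the signature. If $\lambda$ is real, taking $\varepsilon=-1$ shows that the signature is zero.

The Hermitian form $\operatorname{tr}(X\bar X)=\langle X,X^T\rangle$ is positive definite on symmetric matrices and negative definite on skew-symmetric ones. It is therefore nondegenerate, with signature $\binom{m+1}2-\binom m2=m$. If $\lambda$ is not real, taking $\varepsilon$ small gives $\operatorname{sig}\beta_L=m\operatorname{sgn}(\operatorname{Im}\lambda)$. ∎

### 3.3. Reduction to a pencil

Let $n\ge2$. Consider the companion pencil $\mathcal L=tE+D$, of size $((n-1)q+p)\times nq$, where
$$E=\operatorname{diag}(I_q,\dots,I_q,L_n),\qquad D=\begin{bmatrix}0&-I_q&&\\&\ddots&\ddots&\\&&0&-I_q\\L_0&\cdots&L_{n-2}&L_{n-1}\end{bmatrix}. \tag{6}$$
Multiply $\mathcal L$ on the right by the unimodular lower triangular matrix with blocks $t^{j-k}I_q$, $j\ge k$. The result is $\left[\begin{smallmatrix}0&-I\\L(t)&*\end{smallmatrix}\right]$. Hence $\mathcal L$ and $L$ have the same zeros, with multiplicities.

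**Lemma 6.** The form $\beta_{\mathcal L}$ is congruent to the orthogonal sum of $\beta_L$ and a nondegenerate form of signature zero.

*Proof.* Index blocks from $0$ to $n-1$. Write block row $j$ of the argument $Z$ of $\beta_{\mathcal L}$ as
$$[\,W_{j0}\ \cdots\ W_{j,n-2}\ \ X_j\,],\qquad W_{jk}\in\mathbb C^{q\times q},\quad X_j\in\mathbb C^{q\times p}.$$
Set $W_{j,-1}=0$ and $W_{j,n-1}=X_j\bar L_n$. Then $(Z\bar E)_{jk}=W_{jk}$ and $(Z\bar D)_{jk}=X_j\bar L_k-W_{j,k-1}$. So $\Delta=EZ\bar D-DZ\bar E$ has blocks
$$\Delta_{jk}=X_j\bar L_k-W_{j,k-1}+W_{j+1,k}\qquad(j\le n-2), \tag{7}$$
$$\Delta_{n-1,k}=L_n(X_{n-1}\bar L_k-W_{n-1,k-1})-\sum_{j=0}^{n-1}L_jW_{jk}. \tag{8}$$
If $Z'$ has blocks $W'_{jk}$ and $Y_j$, then (5) gives
$$2i\,\beta_{\mathcal L}(Z,Z')=\sum_{j=0}^{n-2}\sum_{k=0}^{n-1}\operatorname{tr}(\Delta_{jk}\bar W'_{kj})+\sum_{k=0}^{n-1}\operatorname{tr}(\Delta_{n-1,k}\bar Y_k). \tag{9}$$

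Let $\mathcal W$ be the subspace on which all $X_j$ vanish, and let $\mathcal W^\perp$ be its orthogonal complement for $\beta_{\mathcal L}$. By (9), $Z\in\mathcal W^\perp$ if and only if all the blocks (7) vanish.

These equations are recurrences along the diagonals of $(W_{jk})$. Below the main diagonal, solve them forwards from $W_{j,-1}=0$. On and above it, solve them backwards from $W_{j,n-1}=X_j\bar L_n$. Each equation is used exactly once, so for every $X$ there is exactly one solution:
$$W_{jk}=\begin{cases}-\displaystyle\sum_{m=0}^{k}X_{j+m-k-1}\bar L_m,&j>k,\\[3mm] \displaystyle\sum_{m=k+1}^{n}X_{j+m-k-1}\bar L_m,&j\le k.\end{cases} \tag{10}$$
Thus the whole space is $\mathcal W\oplus\mathcal W^\perp$, the form is nondegenerate on $\mathcal W$, and $X$ is a coordinate on $\mathcal W^\perp$.

For $Z\in\mathcal W$,
$$2i\,\beta_{\mathcal L}(Z,Z)=\sum_{j=0}^{n-2}\sum_{k=0}^{n-1}\operatorname{tr}\bigl[(W_{j+1,k}-W_{j,k-1})\bar W_{kj}\bigr].$$
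Each product pairs a block strictly below the diagonal with a block on or above it. Negating the blocks strictly below the diagonal therefore negates the form. So the signature on $\mathcal W$ is zero.

For $Z\in\mathcal W^\perp$, formula (10) gives
$$X_{n-1}\bar L_k-W_{n-1,k-1}=\sum_{m=0}^kX_{n+m-k-1}\bar L_m.$$
Substitute this and (10) into (8), and interchange the names $j,m$ in the terms with $j\le k$. This yields
$$\Delta_{n-1,k}=\sum_{m=0}^{k}\sum_{j=k+1}^{n}\bigl(L_jX_{j+m-k-1}\bar L_m-L_mX_{j+m-k-1}\bar L_j\bigr).$$
By (9) and (4), the form on $\mathcal W^\perp$ is $\beta_L$. ∎

For $n=1$, Theorem 1 is Lemma 5. For $n\ge2$, the two lemmas give
$$\operatorname{sig}B(F)=\operatorname{sig}\beta_{\mathcal L}=\operatorname{ind}\mathcal L=\operatorname{ind}L .$$
This proves Theorem 1. ∎

## 4. The Hankel criterion

We include a proof of the standard Bezoutian–Hankel congruence [AJ].

**Lemma 7.** Let $\Pi(t)=\sum_j\Pi_jt^j$ be a monic matrix polynomial of degree $n$. Let $R(t)=\sum_{k\ge0}r_kt^{-k-1}$ have Hermitian coefficients, and suppose $R\Pi$ is a polynomial. Then
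$$\Pi^\vee(s)\,\frac{R(t)-R(s)}{s-t}\,\Pi(t)$$
is a polynomial with coefficient matrix $T_\Pi^*[r_{j+k}]_{j,k=0}^{n-1}T_\Pi$. Here $T_\Pi=[\Pi_{j+k+1}]_{j,k=0}^{n-1}$, with $\Pi_j=0$ for $j>n$, and $T_\Pi$ is invertible.

*Proof.* Both $R\Pi$ and $\Pi^\vee R=(R\Pi)^\vee$ are polynomials. So the numerator is a polynomial vanishing at $s=t$, and the quotient is a polynomial. For large $s,t$,
$$\frac{R(t)-R(s)}{s-t}=\sum_{j,k\ge0}r_{j+k}s^{-j-1}t^{-k-1}.$$
The coefficient of $s^lt^m$ in the product is therefore $\sum_{j,k}\Pi_{l+j+1}^*r_{j+k}\Pi_{k+m+1}$. Finally, $T_\Pi$ is block antitriangular with identity blocks on its antidiagonal. ∎

**Proof of Theorem 2.** Put $\mathcal P=(a+b)/2$ and $\mathcal Q=(b-a)/(2i)$. Then $\mathcal P$ is monic of degree $n$, $\deg\mathcal Q<n$, and the function in (3) is $R=\tau\mathcal Q\mathcal P^{-1}$.

The matrices $a(s)$ and $b(t)$ commute for all $s,t$, so $\mathcal P(t)$ commutes with $\mathcal Q(t)$. We have $\tau=\tau^*=\tau^{-1}$, $a^\vee=\tau b\tau$ and $b^\vee=\tau a\tau$. Hence $\mathcal P^\vee=\tau\mathcal P\tau$ and $\mathcal Q^\vee=\tau\mathcal Q\tau$. It follows that
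$$R^\vee=(\mathcal P^\vee)^{-1}\mathcal Q^\vee\tau=\tau\mathcal P^{-1}\mathcal Q=R,$$
so the $h_k$ are Hermitian. Moreover,
$$\mathcal P^\vee(s)\bigl(R(t)-R(s)\bigr)\mathcal P(t)=\tau\bigl(\mathcal P(s)\mathcal Q(t)-\mathcal Q(s)\mathcal P(t)\bigr)=\frac{\tau}{2i}\bigl(a(s)b(t)-a(t)b(s)\bigr).$$
By (2) and Lemma 7, $B(F)=T_{\mathcal P}^*H(F)T_{\mathcal P}$. Theorem 1 now gives the signature formula. Since $F$ has $np$ zeros, $\gamma_--\gamma_+=np$ is equivalent to stability.

In (6) we now have $E=I$. Put $C=-D$, with $C=-L_0$ if $n=1$. By (5) and Lemma 6, the nullity of $B(F)$ is the dimension of $\{Z:CZ=Z\bar C\}$. By Sylvester's theorem, this is nonzero exactly when $C$ and $\bar C$ share an eigenvalue. The zeros of $F$ are $i$ times the eigenvalues of $C$, so this is the condition $z+\bar w=0$. ∎

**Proof of Corollary 3.** Stability of a regular $F$ requires $\det A_n\neq0$. In that case $\widehat F$ is monic, and its zeros other than $0$ are the reciprocals of the zeros of $F$. So $\operatorname{sig}H(\widehat F)=\gamma_-(F)-\gamma_+(F)$, which proves part 1.

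By Theorem 1, $\varphi(c)$ is the number of zeros with real part less than $c$ minus the number with real part greater than $c$. Part 2 follows. ∎

**Example.** Let $F=z^2I+zA_1+A_2$, with
$$A_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad A_2=\begin{bmatrix}2&1\\1&1\end{bmatrix}.$$
Here $S=A_1\oplus A_1A_2$ is singular and not Hermitian. Replacing the second row of $A_2$ by zero leaves $S$ unchanged and creates a zero at the origin.

In each block of $B(F)$, use the basis
$$e_1\otimes e_1,\qquad e_1\otimes e_2+e_2\otimes e_1,\qquad e_2\otimes e_2,\qquad i(e_1\otimes e_2-e_2\otimes e_1).$$
After a permutation, the form has matrix
$$\begin{bmatrix}2&1&0&-1\\1&1&0&1\\0&0&0&1\\-1&1&1&-1\end{bmatrix}\oplus\begin{bmatrix}1&0&0&-1\\0&1&0&1\\0&0&0&1\\-1&1&1&-1\end{bmatrix}.$$
In each summand the lower right $2\times2$ block has signature zero. Its Schur complement is the positive definite upper left block. So $\operatorname{sig}B(F)=4=np$, and $F$ is stable. This agrees with the Hurwitz test for $\det F=z^4+z^3+3z^2+z+1$. In particular, without the Hermitian hypothesis, $S$ does not determine stability.

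## 5. Proof of Theorem 4

### 5.1. A polynomial vanishing on the stability boundary

Call $F$ *marginal* if $\det A_0\ne0$, $\gamma_+=0$ and $\gamma_0>0$. Let $M$ be an inertia test on one of the three classes, and let $\ell\ge1$ be its maximal rank there.

Let $g(F)$ be the sum of the principal $\ell\times\ell$ minors of $M(F)$. When the rank is $\ell$, this is the product of the nonzero eigenvalues. Otherwise it is zero. Hence $g$ is a nonzero polynomial, and the inertia of $M$ is locally constant where $g\ne0$.

A marginal $F$ is not stable, but it is the limit of the stable polynomials $F(z+\varepsilon)$ as $\varepsilon\downarrow0$. Therefore **$g$ vanishes at every marginal polynomial in the class**.

In case (c), $\deg g\le Nd$. In cases (a) and (b), every term of a principal minor, and hence $g$, has weight at most
$$r\sum_{j=0}^{n-1}(2j+1)=rn^2. \tag{11}$$

We find factors of $g$ using the next lemma. A *real form* of $\mathbb C^u$ is the fixed set of an antilinear involution.

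**Lemma 8.** Let $\Phi:\mathbb C^u\to\mathbb C^v$ be a polynomial map and $\rho$ a polynomial on $\mathbb C^v$. Assume:

1. $\rho\circ\Phi=0$, and the zeros of $\rho$ outside the image of $\Phi$ lie in an algebraic set of codimension at least two.
2. The gradient of $\rho$ is nonzero at some zero of $\rho$.

Then $\rho$ is irreducible. It divides every polynomial $f$ for which $f\circ\Phi$ vanishes on a nonempty open subset of a real form of $\mathbb C^u$.

*Proof.* Every component of $\{\rho=0\}$ has codimension one. By assumption 1, this hypersurface is the Zariski closure of the image of $\Phi$, so it is irreducible. Thus $\rho$ is a constant times a power of an irreducible polynomial. By assumption 2, the exponent is one.

A polynomial vanishing on a nonempty open subset of a real form is zero. So $f\circ\Phi=0$, and $f$ vanishes on $\{\rho=0\}$. The Nullstellensatz gives $\rho\mid f$. ∎

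Below, $U,U'$ range over $\mathbb C^{p\times(p-1)}$ and $V,V'$ over $\mathbb C^{(p-1)\times p}$. The products $UV$ are exactly the singular $p\times p$ matrices, with $UV=0$ when $p=1$. Primes do not denote derivatives.

### 5.2. Complex coefficients

Write $g(F)=f(L,L^\vee)$, where $f(L,K)$ is a complex polynomial in the coefficients of two independent matrix polynomials. Both are monic in case (a). Give $L_{n-j}$ and $K_{n-j}$ weight $j$. Then $f$ is nonzero and has the same degree and weight as $g$.

Let $\rho(L,K)$ be the resultant of $\det L$ and $\det K$, both taken with formal degree $np$. Define $\Phi$ by
$$L=(t-\lambda)L'+UV,\qquad K=(t-\lambda)K'+U'V'.$$
Here $\lambda\in\mathbb C$, and $L',K'$ have degree at most $n-1$. In case (a) they are monic of degree $n-1$.

The image of $\Phi$ consists of the pairs whose determinants have a common root. At any other zero of $\rho$, we have $\det L_n=\det K_n=0$. This is impossible in case (a) and has codimension two in case (c). So assumption 1 holds.

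Put
$$L^{[\eta]}=\operatorname{diag}\bigl((t-\eta)(t-i)^{n-1},(t-i)^n,\dots,(t-i)^n\bigr).$$
Then $\rho(L^{[\eta]},(L^{[0]})^\vee)$ is a nonzero constant times $\eta(\eta+i)^{np-1}$. This has a simple zero at $\eta=0$, so assumption 2 holds.

Consider the real form given by $\lambda\in\mathbb R$, $K'=(L')^\vee$, $U'=V^*$ and $V'=U^*$. On it, $K=L^\vee$. It contains a point with $\lambda=0$ and $L=L^{[0]}$. At all nearby points of the real form, $L$ has the real zero $\lambda$ and $np-1$ zeros near $i$. The corresponding $F$ is marginal, so $f\circ\Phi$ vanishes there. By Lemma 8, $\rho\mid f$.

In case (a), $\rho$ is the product of the $(np)^2$ differences between zeros of $L$ and zeros of $K$. It is therefore weighted homogeneous of weight $n^2p^2$. By (11), $r\ge p^2$.

In case (c), $\rho$ is homogeneous of degree $2np$ in the coefficients of the two determinants. These coefficients are homogeneous of degree $p$. Hence $Nd\ge2np^2$.

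### 5.3. Real coefficients

In case (b), regard $g$ as a polynomial in the entries of the $A_j$ alone, and extend it to complex monic $F$. Let $z_1,\dots,z_{np}$ be the zeros of $F$, and put
$$\rho_1=\det A_n,\qquad \rho_2=\prod_{j<k}(z_j+z_k).$$
These are weighted homogeneous polynomials in the coefficients, of weights $np$ and $np(np-1)/2$.

For $\rho_1$, use the parametrization $F=zF'+UV$, with $F'$ monic of degree $n-1$. Its image is $\{\rho_1=0\}$, and the determinant has nonzero gradient at a matrix of corank one. Real parameters near those of
$$\operatorname{diag}\bigl(z(z+1)^{n-1},(z+1)^n,\dots,(z+1)^n\bigr)$$
give real marginal polynomials. By Lemma 8, $\rho_1$ is irreducible and divides $g$.

For $\rho_2$, use
$$F=(z^2-\lambda^2)F'+(z+\lambda)UV+(z-\lambda)U'V',$$
with $F'$ monic of degree $n-2$. For $\lambda\ne0$, this gives exactly the monic polynomials having both $\lambda$ and $-\lambda$ as zeros. Hence $\rho_2\circ\Phi=0$, by continuity at $\lambda=0$.

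Any other $F$ with $\rho_2=0$ has a multiple zero at the origin. Such polynomials form a proper algebraic subset of the irreducible hypersurface $\{\rho_1=0\}$. So assumption 1 holds.

Along the line
$$F^{[\eta]}=\operatorname{diag}\bigl((z^2+\eta z+1)(z+1)^{n-2},(z+1)^n,\dots,(z+1)^n\bigr),$$
one factor of $\rho_2$ equals $-\eta$, and the others are nonzero at $\eta=0$. So assumption 2 holds.

Take the real form given by $\lambda\in i\mathbb R$, $F'$ real, $U'=\bar U$ and $V'=\bar V$. It contains a point with $\lambda=i$ and $F=F^{[0]}$. Nearby points give real marginal polynomials. So $\rho_2$ is irreducible and divides $g$.

At $F^{[0]}$ we have $\rho_2=0\ne\rho_1$, so the two factors are not proportional. Thus $\rho_1\rho_2\mid g$, and (11) gives $rn^2\ge np(np+1)/2$. This proves (b). ∎

## 6. Recovering the positive definite criterion

A partial trace of $B(F)^{-1}$ gives a definiteness test of order $np$ for every monic $F$. This test is the classical Lyapunov test (compare [AB, DY]). We record it because it links $B(F)$ directly to the matrix $S$ of [ZD].

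Let $\operatorname{tr}_2$ be the linear map with $\operatorname{tr}_2(U\otimes V)=(\operatorname{tr}V)U$ for $p\times p$ matrices $U,V$. Comparing entries gives $\operatorname{tr}_2((U\otimes V)\tau)=UV$. When $B(F)$ is invertible, let $\Sigma$ be obtained by applying $\operatorname{tr}_2$ to each of the $n^2$ blocks of $B(F)^{-1}$.

**Proposition 9.** Let $F$ be monic.

1. If $B(F)$ is invertible, then $\Sigma$ is a Hermitian block Hankel matrix with inertia $(\gamma_-,\gamma_+,0)$. Thus $F$ is stable if and only if $B(F)$ is invertible and $\Sigma\succ0$.
2. Suppose the $s_k$ are Hermitian. If $B(F)$ and $S$ are invertible, then $\Sigma^{-1}=T_P^*ST_P$. Both are invertible if $F$ is stable or if $S\succ0$.

Together, the two parts give [ZD, Theorem 4.4].

*Proof.* Let $C$ be as in Section 4. Put $\Lambda(t)=[I,tI,\dots,t^{n-1}I]^T$ and $e=[0,\dots,0,I]^T$. Then $(tI-C)\Lambda(t)=eL(t)$, and $(C,e)$ is controllable.

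We use the Chen–Wimmer inertia theorem [Ch, W] in the following form. If $(C,e)$ is controllable and a Hermitian matrix $X$ satisfies
$$CX-XC^*=2i\,ee^*, \tag{12}$$
then $X$ is invertible. Its numbers of positive and negative eigenvalues equal the numbers of eigenvalues of $C$ in the open upper and lower half-planes, respectively.

*Part 1.* By Theorem 2, $L$ and $L^\vee$ have no common zero. So (12) has a unique solution, which is Hermitian. Let $\Gamma$ consist of small positively oriented circles around the zeros of $L$, enclosing no zero of $L^\vee$. Put
$$\mu_k=\frac1\pi\oint_\Gamma t^ka(t)^{-1}b(t)^{-1}\tau\,dt .$$
For $0\le l<n$ and $s$ outside the circles, (2) gives
$$\sum_{j,k}s^jB_{jk}\mu_{k+l}=\tau\left(\frac1{2\pi i}\oint_\Gamma\frac{a(s)a(t)^{-1}-b(s)b(t)^{-1}}{s-t}\,t^l\,dt\right)\tau=s^lI.$$
Indeed, the term containing $b$ is holomorphic inside the circles. The function $t^la(t)^{-1}$ is holomorphic outside them and vanishes at infinity, so Cauchy's formula evaluates the other term.

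Thus $B(F)^{-1}=[\mu_{j+k}]$. Taking partial traces,
$$\Sigma=\frac1\pi\oint_\Gamma\Lambda(t)L(t)^{-1}L^\vee(t)^{-1}\Lambda(t)^T\,dt=\frac1\pi\oint_\Gamma(tI-C)^{-1}ee^*(tI-C^*)^{-1}\,dt .$$
Therefore
$$C\Sigma-\Sigma C^*=\frac1\pi\oint_\Gamma\bigl[(tI-C)^{-1}ee^*-ee^*(tI-C^*)^{-1}\bigr]dt=2i\,ee^*.$$
The inertia theorem gives the inertia of $\Sigma$. The stability criterion follows because, by Theorem 2, $B(F)$ is invertible for stable $F$.

*Part 2.* Put $G=T_P^*ST_P$. By Lemma 7,
$$\Lambda(s)^TG\Lambda(t)=\frac{P^\vee(s)Q(t)-Q^\vee(s)P(t)}{s-t}.$$
The coefficient of $s^{n-1}$ gives $e^*G\Lambda(t)=Q(t)$. Using $C\Lambda=t\Lambda-eL$ and $L=P-iQ$, we obtain
$$\Lambda(s)^T(GC-C^*G)\Lambda(t)=(t-s)\Lambda(s)^TG\Lambda(t)-Q^\vee(s)L(t)+L^\vee(s)Q(t)=2iQ^\vee(s)Q(t).$$
Hence
$$GC-C^*G=2i\,Gee^*G. \tag{13}$$
If $S$ is invertible, $G^{-1}$ solves (12). It then equals $\Sigma$ whenever $B(F)$ is invertible. If $S\succ0$, the inertia theorem shows that $F$ is stable, so $B(F)$ is invertible.

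Finally, suppose $S$ is singular. By (13), $\ker G$ is $C$-invariant. It therefore contains an eigenvector $\Lambda(\lambda)v$, with $v\ne0$ and $L(\lambda)v=0$. Then $Q(\lambda)v=e^*G\Lambda(\lambda)v=0$, so $P(\lambda)v=0$ as well. By parity, $L(-\lambda)v=0$. The numbers $\pm\lambda$ cannot both lie in the open upper half-plane, so $F$ is not stable. ∎

## References

- **[AB]** B. D. O. Anderson, R. R. Bitmead, *Stability of matrix polynomials*, Internat. J. Control 26 (1977).
- **[AJ]** B. D. O. Anderson, E. I. Jury, *Generalized Bezoutian and Sylvester matrices in multivariable linear control*, IEEE Trans. Automat. Control 21 (1976).
- **[BL]** S. Barnett, P. Lancaster, *Some properties of the Bezoutian for polynomial matrices*, Linear Multilinear Algebra 9 (1980). Not consulted directly.
- **[Ch]** C.-T. Chen, *A generalization of the inertia theorem*, SIAM J. Appl. Math. 25 (1973).
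- **[C1]** A. E. Choque-Rivero, *On the Hurwitz stability of Hurwitz-type matrix polynomials*, Visnyk V. N. Karazin Kharkiv Nat. Univ., Ser. Math. Appl. Math. Mech. 103 (2026), 5–37; arXiv:2507.10987.
- **[C2]** A. E. Choque-Rivero, *On the coefficients of Hurwitz-type matrix polynomials*, arXiv:2608.30089.
- **[DY]** H. Dym, N. Young, *A Schur–Cohn theorem for matrix polynomials*, Proc. Edinburgh Math. Soc. 33 (1990).
- **[G]** F. R. Gantmacher, *The Theory of Matrices*, Vol. II, Chelsea, 1959.
- **[HJ]** G. Heinig, U. Jungnickel, *On the Routh–Hurwitz and Schur–Cohn problems for matrix polynomials and generalized Bezoutians*, Math. Nachr. 116 (1984). Not consulted directly.
- **[LT]** L. Lerer, M. Tismenetsky, *The Bezoutian and the eigenvalue-separation problem for matrix polynomials*, Integral Equations Operator Theory 5 (1982).
- **[Le]** D. W. Lewis, *Scaled trace forms of central simple algebras*, Bull. Belg. Math. Soc. 3 (1996).
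- **[NHZ]** Z. Ni, Y. Hu, X. Zhan, *A generalized Hurwitz stability criterion via rectangular block Hankel matrices for nonmonic matrix polynomials*, arXiv:2508.14376.
- **[W]** H. K. Wimmer, *Inertia theorems for matrices, controllability, and linear vibrations*, Linear Algebra Appl. 8 (1974).
- **[ZBH]** X. Zhan, B. Ban, Y. Hu, *On the quasi-stability criteria of monic matrix polynomials*, J. Comput. Appl. Math. (2024).
- **[ZD]** X. Zhan, A. Dyachenko, *On generalization of classical Hurwitz stability criteria for matrix polynomials*, J. Comput. Appl. Math. 383 (2021); arXiv:1909.13402.
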